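# Massive scalar and vector phonons on curved spacetime, to any order in the healing length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anti-phase mode of two laser-coupled condensates obeys a massive Klein–Gordon equation, up to Lorentz-violating corrections of second order in the healing length. We show that these corrections can be postponed to any prescribed order, even on inhomogeneous and time-dependent geometries, by Raman-coupling the mode to finitely many empty atomic levels. Given any smooth 3+1 metric on a compact coordinate region with spacelike time slices, and any $n$, we construct couplings for which the full linearized Gross–Pitaevskii equations reproduce the Klein–Gordon equation with error $O(\varepsilon^n)$. Here $\varepsilon$ is the ratio of the healing length to the scale of the geometry. The result also holds for Proca and Maxwell fields, and for scalar multiplets in background Yang–Mills fields. The condensate is uniform and at rest, and its scattering lengths are constant.

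---

Unruh's observation that sound in a moving fluid sees a curved spacetime [1] was carried over to Bose–Einstein condensates by Garay *et al.* [2]. Visser and Weinfurtner then found that a laser coupling between two condensates makes the anti-phase phonon massive [3], and such modes have since been measured [4,5]. Spin-1 condensates have been proposed as models of the Proca field [6]. These constructions use acoustic metrics, whose conformally flat slices do not accommodate the Kerr geometry [7], although an anisotropic effective mass enlarges the class [8,9]. They also rely on the hydrodynamic limit. When quantum pressure is restored, Lorentz invariance fails at relative order $(k\xi)^2$, where $\xi$ is the healing length [10], and this alters the simulated particle production [11]. Finite-range interactions can tune the leading correction [12], but we know of no condensate model that removes the corrections order by order on a general curved background.

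We construct one below, for both spin zero and spin one. Empty levels are arranged to store the spatial derivatives of the phonon field, so that local couplings among them act on the phonon as differential operators. Unwanted terms are then cancelled in turn, as in the Symanzik improvement of lattice actions [13]. An energy estimate converts this expansion into an error bound.

Consider atoms of mass $m$ with $r$ pairs of occupied levels $(A_f,B_f)$, together with some empty levels. The Gross–Pitaevskii equations, in laboratory time $\tau$, are

$$
i\hbar\,\partial_\tau\Psi_X=\Big[-\frac{\hbar^2\nabla^2}{2m}+\Delta_X+\sum_YU_{XY}|\Psi_Y|^2\Big]\Psi_X+\sum_Y\lambda_{XY}(\tau,\mathbf x)\Psi_Y .\tag{1}
$$

All $U_{XY}$ are constant. In every pair $U_{AA}=U_{BB}=U>|U_{AB}|$, and different pairs do not interact. Interactions involving empty levels are arbitrary. The background has $\Psi_X=\sqrt{\rho_0}$ on the occupied levels, and the constants $\Delta_X$ cancel the mean-field shifts. We require the Hermitian matrix $\lambda$ to annihilate each $|A_f\rangle+|B_f\rangle$. The background is then an exact solution, however $\lambda$ varies.

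On linearizing, the in-phase perturbations decouple as ordinary stable Bogoliubov modes. What remains are the $r$ anti-phase amplitudes $(\delta\Psi_{A_f}-\delta\Psi_{B_f})/\sqrt2$ and the amplitudes of the empty levels. Let $\ell$ be the length scale of the geometry to be simulated, and put

$$
c_s^2=\frac{(U-U_{AB})\rho_0}{m},\qquad \xi=\frac{\hbar}{2mc_s},\qquad \varepsilon=\frac{\xi}{\ell}.
$$

We measure lengths in units of $\ell$, time $t$ in units of $2m\ell^2/\hbar$, and couplings in units of $2mc_s^2$. Write each remaining amplitude as $e^{i\boldsymbol\kappa_X\cdot\mathbf x/\varepsilon}\psi_X$, with constant $\boldsymbol\kappa_X$ that vanish for the anti-phase amplitudes. With quantum pressure fully retained,

$$
i\varepsilon^2\dot\psi=h\psi+\Pi\,\mathrm{Re}\,\psi,\qquad 
h=-\varepsilon^2\nabla^2-2i\varepsilon\,\boldsymbol\kappa\cdot\nabla+H(t,\mathbf x),\tag{2}
$$

where $\Pi$ projects onto the anti-phase amplitudes. Any Hermitian $H$ is obtained from the couplings

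$$
\lambda_{XY}=e^{i(\boldsymbol\kappa_X-\boldsymbol\kappa_Y)\cdot\mathbf x/\varepsilon}\,(H-\boldsymbol\kappa^2)_{XY}.
$$

This is the usual Raman dressing [14], with slowly varying amplitudes.

The field equations we wish to obtain from (2) have the form

$$
P\chi\equiv\ddot\chi+D^\dagger D\chi+V\chi=0,\qquad 0\le t\le t_*,\quad \mathbf x\in\mathbb R^3 .\tag{3}
$$

Here $\chi$ has $r$ real components, $D$ is a real first-order spatial matrix operator, $V$ is a symmetric matrix, and $\dagger$ is the formal adjoint. Throughout, coefficient functions are smooth and bounded together with all their derivatives. We do not assume that $D$ is elliptic. We ask only that

$$
\dot D+D\,\Gamma=\Gamma_1D+\Gamma_2\tag{4}
$$

for some matrix functions $\Gamma,\Gamma_1,\Gamma_2$.

This class contains every Lagrangian

$$
\mathcal L=\tfrac12\dot\phi^TK\dot\phi-\tfrac12|WD_0\phi|^2-\tfrac12\phi^TV_0\phi\tag{5}
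$$

in which $K$ is uniformly positive, $W$ has a bounded inverse, and the derivative terms of the first-order operator $D_0$ have constant coefficients. To see this, solve $\dot\Theta=-\frac12K^{-1}\dot K\Theta$ with $\Theta=K^{-1/2}$ at $t=0$. Then $\Theta^TK\Theta=1$, and $\Gamma=-\Theta^{-1}\dot\Theta=\frac12\Theta^T\dot K\Theta$ is symmetric. The substitution $\phi=\Theta\chi$ gives (3) with

$$
D=WD_0\Theta,\qquad V=\Theta^TV_0\Theta-\Gamma^2-\dot\Gamma .
$$

Condition (4) holds with $\Gamma_1=\dot WW^{-1}$ and $\Gamma_2=W\dot D_0\Theta$.

Now take a compact region of any spacetime, lying in one chart with spacelike surfaces of constant $t$. A region of Kerr in Kerr–Schild coordinates that crosses the ergosurface and the horizon is an example. Continue the lapse, shift and spatial metric smoothly to flat values outside. Dragging the spatial coordinates along the normals removes the shift, leaving

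$$
ds^2=-N^2dt^2+\gamma_{ij}\,dx^idx^j .
$$

The following fields are then of the form (5), with $|W\,\cdot\,|^2$ equal to $N\sqrt\gamma$ times the squared $\gamma$-norm.

- A scalar multiplet with mass matrix $\mu^2$, in a background gauge field $a_i$ with compact group, has in temporal gauge $K=\sqrt\gamma/N$, $D_0=\partial_i+a_i$ and $V_0=N\sqrt\gamma\,\mu^2$.
- A Proca field $b_\nu-\partial_\nu\vartheta/\mu$ in Stueckelberg form [15] has, in the gauge $b_0=0$, the four components $\phi=(\mathbf b,\vartheta)$. Here $K=(\sqrt\gamma/N)\,\mathrm{diag}(\gamma^{ij},1)$, $D_0\phi=(\nabla\times\mathbf b,\ \nabla\vartheta-\mu\mathbf b)$ and $V_0=0$.
- The Maxwell field follows on dropping $\vartheta$ and $\mu$.

In the last two cases Gauss's law is imposed on the initial data, and is preserved by (3).

To choose the levels, fix an odd integer $\nu\ge5$. For each of the $r$ field components, label the amplitudes by sites $\alpha\in\{0,\dots,\nu-1\}^3$, with basis vectors $e_\alpha$. The component index will be left implicit. Define three commuting shift matrices by $(J_i\psi)_\alpha=\psi_{\alpha+\hat\imath}$, where the right side is zero if $\alpha_i=\nu-1$.

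The matrices $\boldsymbol\kappa=\frac i2(\mathbf J-\mathbf J^T)$ are Hermitian and commute. They annihilate the real unit vector $s$ that is constant and positive on sites with all $\alpha_i$ even, and zero elsewhere. Choose a common orthonormal eigenbasis containing $s$. We identify $s$ with the anti-phase amplitude, and the other eigenvectors with empty levels. Equation (2) then holds in the site basis with $\Pi=ss^T$, and there are $r(\nu^3+1)$ levels in all.

Set $Q_i=\varepsilon\partial_i-J_i$. Then

$$
Q^\dagger Q\equiv\sum_iQ_i^\dagger Q_i=-\varepsilon^2\nabla^2-2i\varepsilon\,\boldsymbol\kappa\cdot\nabla+\sum_iJ_i^TJ_i ,
$$

where the last matrix is diagonal and counts the nonzero entries of $\alpha$. We may therefore take

$$
h=Q^\dagger Q+\varepsilon^2M+i\varepsilon\tilde M ,
$$

with $M(t,\mathbf x)$ real symmetric and $\tilde M(t,\mathbf x)$ real antisymmetric. For $\psi=u+iw$, equation (2) becomes

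$$
\begin{aligned}
\varepsilon^2\dot w&=-Gu+\varepsilon\tilde Mw, &\qquad G&=G_0+\varepsilon^2M,\\
\varepsilon^2\dot u&=(Q^\dagger Q+\varepsilon^2M)w+\varepsilon\tilde Mu, &\qquad G_0&=Q^\dagger Q+\Pi .
\end{aligned}\tag{6}
$$

Up to constant factors, $s^Tw$ is the relative phase of a pair and $s^Tu$ is its density difference.

The reason for this choice is that $Q$ almost annihilates the column of derivatives

$$
(\mathsf j\,\varphi)_\alpha=(\varepsilon\partial)^\alpha\varphi .
$$

Indeed, $(Q_i\,\mathsf j\varphi)_\alpha$ vanishes unless $\alpha_i=\nu-1$, and there it carries at least $\nu$ powers of $\varepsilon$. The mechanism is that of the edge mode of a Su–Schrieffer–Heeger chain [16].

Some bookkeeping is needed before we choose $M$ and $\tilde M$. Let $\mathfrak A$ be the set of finite sums $F=\sum_d\varepsilon^dF_d$, where $F_d$ is a real matrix differential operator in $(t,\mathbf x)$ of order at most $d$. These are the polynomials in $\varepsilon$, $\varepsilon\partial_t$ and $\varepsilon\partial_i$, and they are closed under products and adjoints. An element of $\varepsilon^l\mathfrak A$ has $l$ spare powers of $\varepsilon$ that are not attached to derivatives. Write $F\simeq F'$ when two operators differ only in terms with $d\ge\nu$. We use three facts.

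1. $Q\,\mathsf j\simeq0$ and $e_0^T\mathsf j=1$.
2. Every purely spatial $F\in\mathfrak A$ satisfies $F\simeq R\,\mathsf j$ for some matrix function $R$, polynomial in $\varepsilon$. This is because $\mathsf j$ lists all derivatives of order below $\nu$.
3. If $F_0$ is a constant invertible matrix, the truncated Neumann series inverts $F$ modulo $\simeq$.

In the construction that follows, all inverses are these truncated series. Fact 3 applies to $G$ and $G_0$, because $\sum_iJ_i^TJ_i+ss^T$ is positive definite.

Put $\Omega=\tilde M-\varepsilon\partial_t$. The first equation of (6) is solved by $u=\varepsilon G^{-1}\Omega w$, and the second becomes

$$
(Q^\dagger Q+\varepsilon^2\mathcal M)\,w=0,\qquad \mathcal M=M+\Omega\,G^{-1}\Omega=\mathcal M^\dagger .
$$

Next we eliminate the sites $\alpha\neq0$ by Feshbach reduction [17]. Let $\iota$ be the inclusion of those sites, and define

$$
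\mathsf j_*=\mathsf j-\varepsilon^2\iota\,\big[\iota^T(Q^\dagger Q+\varepsilon^2\mathcal M)\iota\big]^{-1}\iota^T\mathcal M\,\mathsf j .
$$

By construction, $(Q^\dagger Q+\varepsilon^2\mathcal M)\mathsf j_*$ has only an $\alpha=0$ component, modulo $\simeq$. Applying $\mathsf j^\dagger$ and fact 1 identifies that component:

$$
(Q^\dagger Q+\varepsilon^2\mathcal M)\,\mathsf j_*\simeq\varepsilon^2e_0\,p_{\rm eff},\qquad p_{\rm eff}=\mathsf j^\dagger\mathcal M\,\mathsf j_*=p_{\rm eff}^\dagger .\tag{7}
$$

With $p=\varepsilon^2P\in\mathfrak A$, our task is to arrange that

$$
p_{\rm eff}\simeq T^\dagger p\,T\tag{8}
$$

for some $T\in\mathfrak A$ that is invertible modulo $\simeq$.

The leading choice is explicit. The operator $Z=\mathsf j^\dagger G_0^{-1}\mathsf j$ is scalar and symmetric, with constant coefficients. It is therefore an even polynomial in $\varepsilon\nabla$, and its constant term is positive. Let $S$ be the Taylor polynomial of $Z^{1/2}$ through degree $\nu-3$. Define matrices $\sigma$ and $R$ by the exact identities

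$$
S=\sigma\,\mathsf j,\qquad \varepsilon DS=R\,\mathsf j ,
$$

and start from

$$
M=R^TR+\varepsilon^2\sigma^TV\sigma,\qquad \tilde M=0,\qquad T=S.\tag{9}
$$

Then $\mathsf j^\dagger M\mathsf j=\varepsilon^2S(D^\dagger D+V)S$ and $Z(\varepsilon\partial_t)^2\simeq S(\varepsilon\partial_t)^2S$. Both $G^{-1}-G_0^{-1}$ and $\mathsf j_*-\mathsf j$ lie in $\varepsilon^2\mathfrak A$. Hence

$$
p_{\rm eff}\simeq T^\dagger p\,T+\varepsilon^lE,\qquad E=E^\dagger\in\mathfrak A,\tag{10}
$$

holds with $l=2$.

Suppose now that (10) holds for some $l\ge2$, with $M$, $\tilde M$ and $T$ differing from (9) by elements of $\varepsilon^2\mathfrak A$. We remove $E$ in three moves, setting aside all terms in $\varepsilon^{l+2}\mathfrak A$.

The first move removes higher time derivatives. Let the highest one in $E$ be $E_q(\varepsilon\partial_t)^q$, with $E_q$ spatial. Symmetry gives $E_q^\dagger=(-1)^qE_q$. If $q\ge2$, add $\varepsilon^lY$ to $T$, where

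$$
Y=\tfrac12S^{-1}E_q\,(\varepsilon\partial_t)^{q-2}.
$$

This changes $T^\dagger pT$ by $\varepsilon^l(Y^\dagger pS+SpY)$. The change is symmetric, and its highest term is $\varepsilon^lE_q(\varepsilon\partial_t)^q$, so $q$ is lowered. After finitely many repetitions, $E=E_1\,\varepsilon\partial_t+E_0$, with $E_0,E_1$ spatial and $E_1^\dagger=-E_1$.

The second move removes $E_1$, using the corner site $c=(\nu-1,\nu-1,\nu-1)$. We have $e_c^T\mathsf j\simeq0$, whereas $y=e_c^TG_0^{-1}\mathsf j$ is invertible. To check the latter, note that its constant term is $z_c$, where $(\sum_iJ_i^TJ_i+ss^T)z=e_0$. The components $0$ and $c$ of this equation read

$$
s_0\,(s^Tz)=1,\qquad 3z_c+s_0\,(s^Tz)=0,
$$

so $z_c=-\frac13$. By facts 2 and 3 there is a matrix $R_1$ with $y^\dagger R_1\mathsf j\simeq\frac12E_1$. Add $\varepsilon^l\tilde M_1$ to $\tilde M$, where $\tilde M_1=e_cR_1-R_1^Te_c^T$. The resulting change in $p_{\rm eff}$ is

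$$
-\varepsilon^l\,\mathsf j^\dagger\big(\tilde M_1G_0^{-1}\varepsilon\partial_t+\varepsilon\partial_t\,G_0^{-1}\tilde M_1\big)\mathsf j .
$$

It is symmetric and of first order in $\varepsilon\partial_t$. Its coefficient of $\varepsilon\partial_t$ is

$$
-\varepsilon^l\big(y^\dagger R_1\mathsf j-\mathsf j^\dagger R_1^Ty\big)\simeq-\varepsilon^lE_1 .
$$

The third move removes what is left, which is symmetric and purely spatial. Write it as $\varepsilon^lR_0\,\mathsf j$, and subtract $\frac12\varepsilon^l(e_0R_0+R_0^Te_0^T)$ from $M$. Since $e_0^T\mathsf j=1$, this cancels it.

We have thus recovered (10) with $l+2$ in place of $l$. Once $l\ge\nu$, equation (8) holds. The final couplings are polynomials in $\varepsilon$ of the form

$$
M=R^TR+\varepsilon^2M_2,\qquad \tilde M=O(\varepsilon^2).\tag{11}
$$

At each point they depend only on the coefficients of $P$ and finitely many of their derivatives there.

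Let $\chi$ be any solution of (3) that is square integrable in space together with all its derivatives, uniformly in $t$. Define

$$
w_\chi=\mathsf j_*T^{-1}\chi,\qquad u_\chi=\varepsilon\,G^{-1}\Omega\,w_\chi .\tag{12}
$$

These are of size $O(1)$ and $O(\varepsilon^2)$ respectively. By (7) and (8), they satisfy the two equations (6) with added sources $f_1,f_2$ that are $O(\varepsilon^\nu)$ in every Sobolev norm.

A small residual is not yet a small error, because it could seed an instability at the healing scale. We therefore need an estimate that is valid at all wavelengths. Let $\|\cdot\|$ be the spatial $L^2$ norm, put $\|\cdot\|_{\pm1}=\|(1-\varepsilon^2\nabla^2)^{\pm1/2}\cdot\|$, and let $\lesssim$ denote bounds that are uniform in small $\varepsilon$.

In Fourier space $Q_i=ik_i-J_i$, where $k$ now denotes $\varepsilon$ times the wave vector. For $|k|>2$ we have $|Qw|\ge(|k|-\sqrt3)|w|$. For $|k|\le2$, iterating $w_{\alpha+\hat\imath}=ik_iw_\alpha-(Q_iw)_\alpha$ gives $|w-\mathsf jw_0|\lesssim|Qw|$. It follows that $|Q\mathsf jw_0|\lesssim|Qw|$, and reading this at the ends of the three axes gives $|k|^\nu|w_0|\lesssim|Qw|$. Thus, if $\eta$ is the part of $w_0$ with $|k|\le2$,

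$$
\|w-\mathsf j\eta\|+\||k|^\nu\eta\|\lesssim\|Qw\|,\qquad \|w\|_1\lesssim\|Qw\|+\|w\|.\tag{13}
$$

The symbol of $Q$ has a kernel only at $k=0$, spanned by $e_0$, and $\Pi e_0\ne0$. The symbol of $G_0$ is therefore positive for all $k$, and it grows as $|k|^2$. Hence $\langle u,Gu\rangle$ is comparable to $\|u\|_1^2$ for small $\varepsilon$. In particular $G$ has a true inverse $\mathcal G$, bounded from $\|\cdot\|_{-1}$ to $\|\cdot\|_1$.

Condition (4) enters through the operator $\hat\Gamma w=\mathsf j(\Gamma\eta)$. Because $\eta$ is band limited, $\hat\Gamma$ and its time derivative are also bounded from $\|\cdot\|_{-1}$ to $\|\cdot\|_1$. Moreover,

$$
\begin{aligned}
\|Q\hat\Gamma w\|&\lesssim\|Qw\|+\varepsilon^\nu\|w\|,\\
\|(\dot R+R\hat\Gamma)w\|&\lesssim\|Qw\|+\|Rw\|+\varepsilon\|w\|.
\end{aligned}\tag{14}
$$

For the first bound, each nonzero component of $Q\mathsf j(\Gamma\eta)$ has at least $\nu$ factors $\varepsilon\partial$ acting on $\Gamma\eta$. Leibniz's rule bounds it by a multiple of $\|(\varepsilon+|k|)^\nu\eta\|$, and (13) applies. For the second bound, (13) allows us to exchange $w$ and $\mathsf j\eta$ at the cost of $\|Qw\|$, while (4) gives

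$$
\dot R\,\mathsf j+R\,\mathsf j\,\Gamma=\varepsilon\dot DS+\varepsilon DS\Gamma=\Gamma_1R\,\mathsf j+\varepsilon\Gamma_2S+\varepsilon D[S,\Gamma].
$$

The last two terms are spatial operators in $\varepsilon\mathfrak A$, so they are $O(\varepsilon)$ on band-limited functions.

Now let $(w,u)$ solve (6) with sources $f_1,f_2$. Define

$$
\Lambda=\mathcal G\,(\varepsilon\tilde M-\varepsilon^2\hat\Gamma),\qquad v=u-\Lambda w,\qquad h_0=Q^\dagger Q+\varepsilon^2R^TR,
$$

and the energy

$$
\mathcal E=\langle w,h_0w\rangle+\langle v,Gv\rangle+\varepsilon^4\|w\|^2 .
$$

By (11), $\Lambda$ and $\dot\Lambda$ are $O(\varepsilon^2)$ from $\|\cdot\|_{-1}$ to $\|\cdot\|_1$. Together with (13), this shows that $\|v\|_1$, $\|u\|_1$ and $\varepsilon^2\|w\|_1$ are all $\lesssim\sqrt{\mathcal E}$. The equations of motion become

$$
\varepsilon^2\dot w=-Gv+\varepsilon^2\hat\Gamma w+f_1,\qquad \varepsilon^2\dot v=h_0w+\varepsilon^2g+f_2,
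$$

where

$$
g=\varepsilon^2M_2w+\varepsilon^{-1}\tilde Mu-\dot\Lambda w-\Lambda\dot w .
$$

The first equation gives $\varepsilon^2\|\dot w\|_{-1}\lesssim\sqrt{\mathcal E}+\|f_1\|$, and therefore $\|g\|_1\lesssim\sqrt{\mathcal E}+\|f_1\|$. On differentiating $\mathcal E$, the large terms $\pm\varepsilon^{-2}\langle h_0w,Gv\rangle$ cancel, leaving

$$
\begin{aligned}
\tfrac12\dot{\mathcal E}={}&\langle Qw,Q\hat\Gamma w\rangle+\varepsilon^2\langle Rw,(\dot R+R\hat\Gamma)w\rangle\\
&+\langle Gv,g\rangle+\tfrac12\langle v,\dot Gv\rangle+\varepsilon^4\langle w,\dot w\rangle\\
&+\varepsilon^{-2}\big(\langle h_0w,f_1\rangle+\langle Gv,f_2\rangle\big).
\end{aligned}
$$

The first line is controlled by (14), the second by the bounds just given, and the third by the Cauchy–Schwarz inequality for $h_0$ and $G$. We obtain

$$
\dot{\mathcal E}\lesssim\mathcal E+\varepsilon^{-2}\sqrt{\mathcal E}\,\big(\|f_1\|_1+\|f_2\|_1\big).\tag{15}
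$$

Without sources, the energy of every perturbation thus grows at a rate that is bounded independently of $\varepsilon$.

Equation (2) is a constant-coefficient Schrödinger system plus a smooth bounded term, so it has a unique smooth solution with the same initial data as (12). Apply (15) and Gronwall's inequality to the difference between the two. This gives $\sqrt{\mathcal E}\lesssim\varepsilon^{\nu-2}$. Setting $\nu=n+4$, we have proved the following.

*For every odd $n\ge1$ and every system (3) obeying (4), there are laser couplings on $r[(n+4)^3+1]$ levels with this property. For each solution $\chi$ as above, the exact solution $(w,u)$ of the linearized Gross–Pitaevskii equations that starts from the data (12) satisfies*

$$
\sup_{0\le t\le t_*}\Big(\|w-w_\chi\|+\varepsilon^{-2}\|u-u_\chi\|\Big)\le C\,\varepsilon^n\tag{16}
$$

*for all sufficiently small $\varepsilon$. The couplings do not depend on $\chi$. The constant $C$ depends on $n$, $t_*$, the coefficients in (3) and (4), and finitely many Sobolev norms of $\chi$.*

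The field can be read from the relative phase alone. We have $s^Tw_\chi=\mathcal O\chi$, where $\mathcal O=s^T\mathsf j_*T^{-1}$ is a known differential operator, equal to a positive constant plus terms with $d\ge2$. For any smooth test function $\zeta$ compactly supported inside the time interval, (16) gives

$$
\int\zeta\cdot\chi\;d^4x=\int\big[(\mathcal O^{-1})^\dagger\zeta\big]\cdot s^Tw\;d^4x+O(\varepsilon^n).
$$

The canonical structure is reproduced to the same accuracy. For two solutions,

$$
\varepsilon^{-2}\big(\langle u_1,w_2\rangle-\langle w_1,u_2\rangle\big)=\langle\chi_1,\dot\chi_2\rangle-\langle\dot\chi_1,\chi_2\rangle+O(\varepsilon^n).\tag{17}
$$

To prove this, write (12) as $\Phi=(w_\chi,u_\chi)=\mathcal T\chi$, and write (6) as $\mathcal B\Phi=0$ with the symmetric operator

$$
\mathcal B=\begin{pmatrix}Q^\dagger Q+\varepsilon^2M&\varepsilon\Omega\\-\varepsilon\Omega&G\end{pmatrix},\qquad 
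\mathcal B\,\mathcal T\simeq\begin{pmatrix}\varepsilon^2e_0T^\dagger p\\0\end{pmatrix}.
$$

Let $\beta(t)$ rise smoothly from 0 to 1 inside $(0,t_*)$. We evaluate $I=\int\langle\Phi_1,\mathcal B\mathcal T(\beta\chi_2)\rangle\,dt$ in two ways, each up to $O(\varepsilon^\nu)$. Since $P(\beta\chi_2)$ has compact support in time and $Te_0^T\mathsf j_*T^{-1}\simeq1$,

$$
I=\varepsilon^4\int\langle\chi_1,P(\beta\chi_2)\rangle\,dt=\varepsilon^4\big(\langle\chi_1,\dot\chi_2\rangle-\langle\dot\chi_1,\chi_2\rangle\big).
$$

On the other hand, $\mathcal T(\beta\chi_2)-\beta\Phi_2$ has compact support in time and $\mathcal B\Phi_{1,2}=O(\varepsilon^\nu)$, so

$$
I=\varepsilon^2\int\dot\beta\,\big(\langle u_{\chi_1},w_{\chi_2}\rangle-\langle w_{\chi_1},u_{\chi_2}\rangle\big)\,dt .
$$

By (16), the last bracket differs by $O(\varepsilon^{n+2})$ from its conserved value on the exact solutions, and (17) follows. Commutators of smeared fields and the mode-mixing coefficients of wave packets are symplectic products of this kind, so they too are correct to $O(\varepsilon^n)$.

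For a flat metric and $r=2$, the result gives a massless and a massive phonon that share one light cone, as in [3]. Their wave packets now follow $\omega^2=c^2k^2$ and $\omega^2=\omega_0^2+c^2k^2$ with error $O(\varepsilon^n)$, compared with $O(\varepsilon^2)$ in the two-component model [10]. With finitely many levels and constant $H$, an exact mass shell is impossible. Along any ray in $k$, the Fresnel determinant of (2) evaluated on the shell is analytic for $|k|>0$. It is nonzero at large $|k|$, where the kinetic term dominates, so its zeros are isolated.

The accuracy has a price. The level count, which we have not optimized, is far beyond present experiments. The emergent light speed is $\varepsilon c_s$, so a run lasts of order $\varepsilon^{-2}\xi/c_s$, compared with $\varepsilon^{-1}\xi/c_s$ in [3]. This exponent does not depend on $n$, so as a function of run time the error falls as $\tau^{-n/2}$, compared with $\tau^{-2}$. The laser strengths and wave vectors stay bounded as $\varepsilon\to0$. The result concerns linearized mean-field theory over a finite time, and does not address phonon interactions or spontaneous emission.

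To conclude, the Lorentz violation that quantum pressure produces at order $(k\xi)^2$ is a feature of the simplest condensates. Laser couplings alone can push it to any finite order, without creating a short-wavelength instability. For analogue gravity, a uniform condensate at rest can therefore carry massive scalar and vector fields on a general 3+1 geometry, with an error below any prescribed power of the healing length.
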